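\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\newcommand{\PR}{\mathbb P}
\newcommand{\ER}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\title{Some Exact Tail Estimates for Stable Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{stable allocation} divides $\R^d$ among the points of a Poisson
process of intensity $1$, giving each point volume at most $\alpha$, with
sites and points both preferring nearby partners. We find the exact decay
rate of the allocation distance and of the radius of a territory, for every
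$d$ and every $\alpha\neq1$. Both tails equal
$\exp(-(1+o(1))\,\omega_dr^d(\alpha-1-\log\alpha)/\alpha)$, where $\omega_d$
is the volume of the unit ball. This proves a conjecture of Hoffman, Holroyd
and Peres and solves their problem on explicit rates. For $d=\alpha=1$ we
compute the law of the distance by a recursion and show that its tail is
asymptotic to $(8e^\gamma r)^{-1/2}$. The proofs adapt circular symmetry
arguments for parking functions. We also treat two-color stable matchings.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far a site must travel in the stable marriage of
Poisson and Lebesgue. Hoffman, Holroyd and Peres \cite{HHP2} closed their
study of this question with four open problems. We solve the third and the
fourth, which concern the non-critical model in all dimensions, and we obtain
the best possible constant in each. We also give the exact analysis of the
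critical model on the line that is asked for in the second, in the form of a
recursion rather than a closed formula. The first problem, on the critical
model for $d\geq2$, is not treated here.

The model is as follows. Let $\Xi\subset\R^d$ be a locally finite set of
\emph{centers}, call the elements of $\R^d$ \emph{sites}, and fix an
\emph{appetite} $\alpha>0$. An \emph{allocation} is a measurable map
$\psi\colon\R^d\to\Xi\cup\{\infty\}$, defined almost everywhere, such that
each \emph{territory} $\psi^{-1}(\xi)$ has volume at most $\alpha$. A center
is \emph{sated} if its territory has volume $\alpha$, and a site $x$ is
\emph{unclaimed} if $\psi(x)=\infty$. A pair $(x,\xi)$ is \emph{unstable} if
$|x-\xi|<|x-\psi(x)|$ and, in addition, $\xi$ is unsated or owns a site
farther from it than $x$. An allocation without unstable pairs is
\emph{stable}.

The basic theory is due to Hoffman, Holroyd and Peres \cite{HHP1}. If the
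centers form a Poisson process of intensity $t$, then almost surely there is a
stable allocation, unique up to null sets, with the following properties. When
$\alpha t\leq1$ all centers are sated, and when $\alpha t\geq1$ almost all
sites are claimed. When $\alpha t<1$ the unclaimed sites have infinite volume,
and when $\alpha t>1$ some center is unsated. The three phases are called
subcritical, critical and supercritical. Unless we say otherwise, $\Pi$ is a
Poisson process of intensity $1$.

Our method comes from parking functions. In Pollak's argument (see
\cite{FR}), $n$ cars park on a circle with $n+1$ spots, and by rotation each
spot is equally likely to be the one left empty. Stanley and Yin \cite{SY}
observed that much more can be learned by using this symmetry at the arrival
of every car, and they combined it with a decomposition of the street at an
empty spot. We regard centers as cars. In Section \ref{sec:sym1} we put them
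on a torus and use the symmetry at every load between the given one and the
critical one. In Section \ref{sec:sym2} we cut the line at an unmatched point
and count the pieces by a rotation argument.

The closest precedents for Section \ref{sec:sym1} are in the theory of
hashing. Guo, Pettie and Wan \cite{GPW} bound the probability that a given set
of cells of a cyclic hash table is full by comparing consecutive loads. Our
Proposition \ref{prop:torus} is a Poisson counterpart of their recurrence,
with the Harris inequality in place of their martingale. Hu et al.\ \cite{Hu}
had combined that inequality with rotation invariance to analyze quadratic
probing, and Yang and Yu \cite{YY} pass to a torus to study greedy online
matching.

We now list the statistics to be studied and the earlier results about them.
Write $B(x,r)$ for the open ball, $\omega_d=\vol B(0,1)$, and
$$q(\alpha)=\frac{\alpha-1-\log\alpha}{\alpha}.$$
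Results of \cite{HHP2,HPPS} are numbered as in the arXiv versions.

\begin{itemize}
\item Allocation distance: the distance from the origin to its center, denoted
$X$. For $\alpha\neq1$ it is known that $\ER(e^{cX^d};X<\infty)<\infty$ for
some $c>0$ \cite[Thm.~2 and Lemma~4]{HHP2}. An explicit $c$ was available when
$\alpha>2^d$, when $\alpha<2^{-d}$, and when $d=1$
\cite[Props.~11, 12]{HHP2}. Problem (iii) of \cite{HHP2} asks for explicit
rates in general. By Theorem \ref{thm:rate}, the true rate is
$\omega_dq(\alpha)$.

\item Radius: the essential supremum of $|x|$ over the territory of $0$ when
the set of centers is $\Pi\cup\{0\}$, denoted $R^*$. For $\alpha<1$ the
variable $(R^*)^d$ has an exponential moment \cite[Thm.~2]{HHP2}. The same was
conjectured there for $\alpha>1$, and for $d\geq2$ this is Problem (iv). We
prove the conjecture in Theorem \ref{thm:upper}. The rate is again
$\omega_dq(\alpha)$.

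\item Critical distance on the line: for $d=\alpha=1$ it is known that
$\ER X^{1/2}=\infty$ \cite{HHP1} and that $\PR(X>r)=O(r^{-1/2})$ \cite{HPPS}.
Problem (ii) asks whether this case can be analyzed exactly. See Theorems
\ref{thm:line} and \ref{thm:constant}.

\item Matching distance: the distance from a typical red point to its partner
in the stable matching of independent red and blue Poisson processes, denoted
$Y$. For $d=1$ and equal intensities, $\ER Y^{1/2}=\infty$ and
$\PR(Y>r)=O(r^{-1/2})$ \cite[Thms.~2, 6]{HPPS}. We find the law of $Y$ on the
line in closed form, and its decay rate in $\R^d$ for unequal intensities.

\item Vacancy and hunger: for a Borel set $A$, the volume of the unclaimed
sites in $A$, denoted $U(A)$, and the total unused appetite of the centers in
$A$, denoted $H(A)$. Our upper bounds on $X$ and $R^*$ come from bounds on
these two.
\end{itemize}

For reference we collect the notation.
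\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$X$: & allocation distance & $R^*$: & radius\\
$Y$: & matching distance & $\alpha$: & appetite\\
$U(A)$: & vacancy in $A$ & $H(A)$: & hunger in $A$\\
$\omega_d$: & volume of the unit ball & $\gamma$: & Euler's constant
\end{tabular}
\end{center}

We use two standard facts about Poisson processes \cite{LP}. The \emph{Mecke
formula} says that at intensity $t$ we have
$\ER\sum_{\xi\in\Pi}f(\xi,\Pi)=t\int\ER f(x,\Pi\cup\{x\})\,dx$ for $f\geq0$.
In particular, a translation-invariant property that holds almost surely for
$\Pi$ also does so for $\Pi\cup\{0\}$. The \emph{Harris inequality} says that
two square-integrable increasing functions of the process have nonnegative
covariance. With two colors it also applies to functions that increase in one
color and decrease in the other.

\section{A recurrence relation for the reach of a center}

We construct the allocation by a form of the Gale--Shapley algorithm
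\cite{GS}. The results of this section are essentially in \cite{HHP1,HHP2},
and we prove the versions that we need.

Given $\rho\colon\Xi\to[0,\infty]$, send each site $x$ to the nearest center
$\xi$ with $|x-\xi|<\rho(\xi)$, or to $\infty$ if there is none. We ignore the
null set of sites equidistant from two centers. Call $\rho$ \emph{admissible}
if the resulting territory of $\xi$ has volume $\alpha$ when
$\rho(\xi)<\infty$ and at most $\alpha$ otherwise. An admissible $\rho$ gives
a stable allocation. Indeed, $|x-\xi|<|x-\psi(x)|$ forces
$\rho(\xi)\leq|x-\xi|$, so $\xi$ is sated by sites nearer than $x$.

The territory of $\xi$ is $V(\xi,\rho)\cap B(\xi,\rho(\xi))$, where
$$V(\xi,\rho)=\{x\colon \text{no }\zeta\in\Xi\text{ satisfies }
|x-\zeta|<\min(|x-\xi|,\rho(\zeta))\}.$$
Define $\rho_0=0$ and, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:rec}
\rho_{n+1}(\xi)=\inf\{s\colon \vol(V(\xi,\rho_n)\cap B(\xi,s))\geq\alpha\}.
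\end{equation}
Since $V(\xi,\rho)$ shrinks as $\rho$ grows, $\rho_n$ increases to a limit
$\rho_\Xi$, which we call the \emph{reach}. Let $\psi_\Xi$ be the map that it
defines. For $s\in[0,\infty]$ put
$$X_\Xi(x)=\inf\{|x-\xi|\colon |x-\xi|<\rho_\Xi(\xi)\},\qquad
h_\Xi(\xi,s)=\alpha-\vol(\psi_\Xi^{-1}(\xi)\cap B(\xi,s)).$$

\begin{theorem}\label{thm:reach}
(a) The reach is admissible. For finite $s$ we have $h_\Xi(\xi,s)>0$ if and
only if $\rho_\Xi(\xi)>s$.

(b) If $\Xi\subset\Xi'$, then $\rho_\Xi\leq\rho_{\Xi'}$ and
$h_\Xi\leq h_{\Xi'}$ on $\Xi$, and $X_\Xi\geq X_{\Xi'}$.

(c) Suppose also that $\rho_\Xi\leq s$ on $\Xi$ and that $\Xi'\setminus\Xi$ is
at distance at least $2s$ from $\Xi$. Then $\rho_{\Xi'}=\rho_\Xi$ on $\Xi$.
\end{theorem}

\begin{proof}
(a) The sets $V(\xi,\rho_n)$ decrease to $V=V(\xi,\rho_\Xi)$, and the volume
in \eqref{eq:rec} is continuous in $s$. So for finite $s$ we have
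$\rho_\Xi(\xi)\leq s$ if and only if $\vol(V\cap B(\xi,s))\geq\alpha$. This
gives admissibility, together with
$h_\Xi(\xi,s)=(\alpha-\vol(V\cap B(\xi,s)))_+$.

(b) Let $\rho_n'$ be the iterates for $\Xi'$. Adding centers and increasing
$\rho$ both shrink $V(\xi,\rho)$, so $\rho_n\leq\rho_n'$ by induction. The
three inequalities follow.

(c) A site of $B(\xi,s)$ with $\xi\in\Xi$ is nearer to $\xi$ than to any new
center. Hence the new centers do not affect $V(\xi,\cdot)\cap B(\xi,s)$, and
induction gives $\rho_n'\leq\rho_\Xi$ on $\Xi$.
\end{proof}

By uniqueness we may take $X=X_\Pi(0)$ and
$H(A)=\sum_{\xi\in\Pi\cap A}h_\Pi(\xi,\infty)$. The next lemma is a version
of \cite[Thm.~5]{HHP2}.

\begin{lemma}\label{lem:cont}
Suppose that the stable allocation of $\Xi$ is unique up to null sets, and
that $\Xi_n$ agrees with $\Xi$ on each bounded set for large $n$. Then
$\vol(\psi_\Xi^{-1}(\xi)\setminus\psi_{\Xi_n}^{-1}(\xi))\to0$ for each
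$\xi\in\Xi$.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence along which $\rho_{\Xi_n}$
converges pointwise to some $\rho\colon\Xi\to[0,\infty]$. Whether $x$ is sent
to $\xi$ depends on finitely many reaches. So off a countable union of spheres
and hyperplanes, the indicator of each territory converges to that of the
territory defined by $\rho$. Dominated convergence when $\rho(\xi)<\infty$,
and Fatou's lemma otherwise, show that $\rho$ is admissible. Its allocation is
therefore $\psi_\Xi$ almost everywhere, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:crowd}
If a cube of diameter $\delta$ contains more than $\omega_d(2\delta)^d/\alpha$
centers, then $X_\Xi\leq\delta$ on that cube.
\end{lemma}

\begin{proof}
These centers cannot all be sated inside a ball of radius $2\delta$, so one of
them has reach greater than $\delta$.
\end{proof}

\begin{lemma}\label{lem:mecke}
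We have
$$\PR(r<X<\infty)=\ER\vol\bigl(\psi_{\Pi\cup\{0\}}^{-1}(0)\setminus B(0,r)\bigr)
\leq\alpha\,\PR(R^*>r).$$
\end{lemma}

\begin{proof}
By the Mecke formula the left side is
$\int_{|z|>r}\PR(\psi_{\Pi\cup\{z\}}(0)=z)\,dz$. Now translate by $-z$.
\end{proof}

\section{Rotational Symmetry: Part I}\label{sec:sym1}

Let $\T=\R^d/L\Z^d$ be the torus of volume $v=L^d$. We identify a finite
subset of $\T$ with its periodic lift to $\R^d$. The reach is then periodic,
so $U$ and $H$ are measures on $\T$. By Theorem \ref{thm:reach}(b), adding
centers decreases $U$ and increases $H$. Write $\PR_t$ for the law of a
Poisson process of intensity $t$, and $N$ for its number of points on $\T$.
The following lemma plays the role of Pollak's argument.

\begin{lemma}\label{lem:pollak}
We have $U(\T)=(v-\alpha N)_+$ and $H(\T)=(\alpha N-v)_+$. If $W$ is $U$ or
$H$, then for every $t>0$ and every Borel set $A\subset\T$,
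$$\ER_tW(A)=\frac{\vol A}{v}\,\ER_tW(\T).$$
\end{lemma}

\begin{proof}
The claimed volume per period is the total volume of $N$ territories, so
$v-U(\T)=\alpha N-H(\T)$. An unsated center has infinite reach and leaves no
site unclaimed. Hence one of $U(\T)$ and $H(\T)$ vanishes, which proves the
first assertion. The finite measure $\ER_tW$ is invariant under the rotations
of $\T$, so it is a multiple of the volume.
\end{proof}

For the rest of this section $\alpha\neq1$. We put $W=U$ if $\alpha<1$ and
$W=H$ if $\alpha>1$.

\begin{proposition}\label{prop:torus}
Fix $\theta\geq0$ and a bounded Borel set $A\subset\R^d$ of volume $a$,
regarded as a subset of $\T$ for large $L$. Then on the torus
$$\limsup_{L\to\infty}\PR_1(W(A)\leq\theta)\leq
\exp\Bigl(-q(\alpha)a+\frac{\theta|\log\alpha|}{\alpha}\Bigr).$$
\end{proposition}

\begin{proof}
Let $G=\{W(A)\leq\theta\}$ and $p(t)=\PR_t(G)$, which is positive by Lemma
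\ref{lem:pollak}. Conditioning on $N$ and differentiating gives
\begin{equation}\label{eq:deriv}
tp'(t)=\ER_t(N-tv;\,G).
\end{equation}
Let $\sigma$ be the sign of $\alpha-1$, so that
$W(\T)=(\sigma(\alpha N-v))_+$. Fix $t_0$ strictly between $1/\alpha$ and $1$,
and let $J$ be the closed interval with endpoints $t_0$ and $1$. For $t\in J$,
$$\ER_tW(\T)=v|\alpha t-1|+\varepsilon(t),\qquad
\varepsilon(t)=\ER_t(\sigma(v-\alpha N))_+.$$
A Chernoff bound shows that $\varepsilon(t)\to0$ uniformly on $J$ as
$L\to\infty$.

On $G$ we have $\sigma(\alpha N-v)\leq\theta+W(\T\setminus A)$. The variable
$W(\T\setminus A)$ and the indicator of $G$ are monotone in opposite
directions. So the Harris inequality and Lemma \ref{lem:pollak} give
$$\ER_t(\sigma(\alpha N-v);\,G)\leq
\bigl(\theta+(v-a)|\alpha t-1|+\varepsilon(t)\bigr)p(t).$$
Subtract $v|\alpha t-1|p(t)$ from both sides and use \eqref{eq:deriv}. The
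terms in $v$ cancel, leaving
$$\sigma\frac{p'(t)}{p(t)}\leq
\frac{\theta+\varepsilon(t)-a|\alpha t-1|}{\alpha t}.$$
The direction from $t_0$ to $1$ is $\sigma$, and $p(t_0)\leq1$. Hence
$\log p(1)$ is at most the integral of the right side over $J$. Let
$L\to\infty$ and then $t_0\to1/\alpha$. The result follows because
$\int_{1/\alpha}^1(1-1/(\alpha t))\,dt=q(\alpha)$.
\end{proof}

Back in $\R^d$, this gives a bound that depends on $A$ only through its
volume.

\begin{theorem}\label{thm:sets}
For every bounded Borel set $A\subset\R^d$,
$$\PR(W(A)=0)\leq e^{-q(\alpha)\vol A}.$$
\end{theorem}

\begin{proof}
For integers $L$, let $\Pi_L$ be the periodic extension of
$\Pi\cap[-L/2,L/2)^d$, and let $W_L$ be the corresponding measure. Apply Lemma
\ref{lem:cont} to the finitely many centers in $A$ if $W=H$. If $W=U$, sum its
conclusion over the territories intersected with $A$, using dominated
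convergence. In both cases $\limsup W_L(A)\leq W(A)$ almost surely. By Fatou's
lemma, $\PR(W(A)=0)\leq\liminf\PR(W_L(A)\leq\theta)$ for each $\theta>0$. Now
use Proposition \ref{prop:torus} and let $\theta\to0$.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $c=\omega_dq(\alpha)$.

(a) If $\alpha<1$, then $\PR(R^*>r)\leq\alpha^{-1}e^{-cr^d}$ for $r>0$.

(b) If $\alpha>1$, then $\PR(R^*>r)\leq Cr^{d^2}e^{-cr^d}$ for $r\geq1$, where
$C=C(d,\alpha)$.

(c) In both cases $\PR(r<X<\infty)\leq e^{-cr^d}$ for $r>0$.
\end{theorem}

\begin{proof}
(a) Suppose that $R^*>r$, and let $A=B(0,r)$. By Lemma \ref{lem:cont}, for all
large $L$ the origin has reach greater than $r$ in $\Pi_L\cup L\Z^d$, so all
of $A$ is claimed. Removing this one center from the torus increases $U(\T)$
by at most $\alpha$, and it does not decrease $U(\T\setminus A)$. Hence
$U_L(A)\leq\alpha$ for all large $L$. Fatou's lemma and Proposition
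\ref{prop:torus} with $\theta=\alpha$ give the bound.

(b) If $R^*>r$, then some site $x$ with $|x|>r$ is sent to $0$. Every center
in $B(x,|x|)$ then has finite reach in $\Pi\cup\{0\}$, and hence in $\Pi$.
Thus $H(B(x,|x|))=0$ for the process $\Pi$. Put $\delta=r^{1-d}$, choose an
integer $k\geq0$ with $r+k<|x|\leq r+k+1$, and choose
$z\in(\delta/\sqrt d)\Z^d$ with $|z-x|\leq\delta$. Then
$H(B(z,r+k-\delta))=0$. For each $k$ there are $O((k+3)^dr^{d^2})$ possible
points $z$, and $(r+k-\delta)^d\geq r^d-d+k$. By Theorem \ref{thm:sets},
$$\PR(R^*>r)\leq O(r^{d^2})\sum_{k\geq0}(k+3)^de^{-c(r^d-d+k)}.$$

(c) For $\alpha<1$, combine (a) with Lemma \ref{lem:mecke}. For $\alpha>1$,
the event $X>r$ forces every center in $B(0,r)$ to have finite reach, so
Theorem \ref{thm:sets} applies.
\end{proof}

We turn to lower bounds. Let $D$ be the union of the unit lattice cubes that
meet the closed ball of radius $r$ about $0$, and let $n\sim\omega_dr^d$ be
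their number. Write $I(t)=t\log t-t+1$, and note that $I(1/\alpha)=q(\alpha)$.

\begin{lemma}\label{lem:tilt}
Fix $t,p>0$. For each cube $Q$ of $D$, let $E_Q$ be an event determined by the
points in $D$. Suppose that these events are all increasing or all decreasing,
that $\PR_t(E_Q)\geq p$, and that $\sum_Q\PR_t(E_Q^c)=o(n)$ as $r\to\infty$.
Then $E=\bigcap_QE_Q$ satisfies $\PR_1(E)\geq e^{-I(t)n-o(n)}$.
\end{lemma}

\begin{proof}
The Harris inequality and the bound $\log x\geq-(1-x)/p$ on $[p,1]$ give
$\PR_t(E)=e^{-o(n)}$. If $N$ is the number of points in $D$, the density of
$\PR_t$ with respect to $\PR_1$ on $D$ is $t^Ne^{-(t-1)n}$. Its $k$th moment
is $\exp(n(t^k-1-k(t-1)))$. For $k>1$, H\"older's inequality therefore yields
$$\log\PR_1(E)\geq\frac{k}{k-1}\log\PR_t(E)-\frac{t^k-1-k(t-1)}{k-1}\,n.$$
Divide by $n$, let $r\to\infty$, and then let $k$ decrease to $1$.
\end{proof}

\begin{theorem}\label{thm:rate}
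For every $d\geq1$ and every $\alpha\neq1$,
\begin{equation}\label{eq:rate}
\lim_{r\to\infty}\frac{\log\PR(r<X<\infty)}{r^d}
=\lim_{r\to\infty}\frac{\log\PR(R^*>r)}{r^d}=-\omega_dq(\alpha).
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:upper} and Lemma \ref{lem:mecke}, only the lower bound for
$X$ remains. Let $s=\log r$ and $\eta=\Pi\cap D$. The sites within distance
$2s$ of the boundary of $D$ have volume $O(sr^{d-1})=o(n)$. We will show that
\begin{equation}\label{eq:goal}
\PR_1(r<X<\infty)\geq e^{-I(t)n-o(n)}
\end{equation}
for each fixed $t$ on the opposite side of $1/\alpha$ from $1$. Letting
$t\to1/\alpha$ then finishes the proof.

Case A: $\alpha>1$ and $0<t<1/\alpha$. Let $E_Q$ be the event that each
$\xi\in\eta\cap Q$ satisfies $\rho_\eta(\xi)\leq s\leq|\xi|$. It is
decreasing, and $\PR_t(E_Q)\geq e^{-t}$. Under $\PR_t$ there are unclaimed
sites, so every center of $\Pi$ has finite reach. Since
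$\rho_\eta\leq\rho_\Pi$, stationarity gives $\PR_t(E_Q^c)\to0$ uniformly over
the cubes that miss $B(0,s)$. There are only $O(s^d)$ other cubes, so Lemma
\ref{lem:tilt} applies.

Independently of $E$, with probability $e^{-o(n)}$ no center outside $D$ lies
within distance $2s$ of $D$. When both events occur, Theorem
\ref{thm:reach}(c) shows that no center in $D$ reaches the origin, so $X>r$.
Since $X$ is almost surely finite, \eqref{eq:goal} follows.

Case B: $\alpha<1$ and $t>1/\alpha$. Let $E_Q$ be the event that $X_\eta<s$
throughout $Q$. It is increasing, and for $s>\sqrt d$ its probability is
bounded below by Lemma \ref{lem:crowd}. To count the cubes where it fails, we
compare $\eta$ with $\Pi$. We have
$$\sum_{\xi\in\eta}\bigl(h_\Pi(\xi,s)-h_\eta(\xi,s)\bigr)
=\vol\{X_\eta<s\}-\vol\{X_\Pi<s,\ \psi_\Pi\in\eta\}.$$
Since $X_\Pi\leq X_\eta$, a site in the first set on the right but not in the
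second is within distance $s$ of both $D$ and its complement. The sum is
therefore $O(sr^{d-1})$, and its terms are nonnegative. Call $\xi\in\eta$
\emph{spoiled} if $h_\Pi(\xi,s)\geq1/s$ and $h_\eta(\xi,s)=0$. There are
$O(s^2r^{d-1})$ spoiled centers.

Under $\PR_t$ an unsated center exists. So with probability tending to $1$,
uniformly in $Q$ by stationarity, $Q$ lies in $B(\xi,s)$ for some $\xi\in\Pi$
with $h_\Pi(\xi,\infty)\geq1/s$. If this center is in $\eta$ and is not
spoiled, then $\rho_\eta(\xi)>s$ and $E_Q$ holds. Centers outside $D$ account
for $O(sr^{d-1})$ cubes, and spoiled centers for $O(s^{d+2}r^{d-1})$ cubes.
Thus $\sum_Q\PR_t(E_Q^c)=o(n)$, and Lemma \ref{lem:tilt} applies.

Choose $\delta$ with $\omega_d\delta^d=\alpha/2$, and let $E'$ be the
increasing event that $X_\Pi<\delta$ on $B(0,s)$. Lemma \ref{lem:crowd},
applied to $O(s^d)$ cubes of diameter $\delta/2$, gives
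$\PR_1(E')\geq e^{-O(s^d)}$. On $E\cap E'$ we have $X_\Pi(x)<|x|$ whenever
$\delta\leq|x|\leq r$, so a center added at $0$ receives none of these sites.
That center is almost surely sated, and hence it owns volume at least
$\alpha/2$ outside $B(0,r)$. By Lemma \ref{lem:mecke} and the Harris
inequality, $\PR_1(r<X<\infty)\geq\frac\alpha2\PR_1(E)\PR_1(E')$. This gives
\eqref{eq:goal}.
\end{proof}

\begin{corollary}
For $\alpha\neq1$, the moment $\ER e^{c(R^*)^d}$ is finite if
$c<\omega_dq(\alpha)$ and infinite if $c>\omega_dq(\alpha)$. The same holds
for $\ER(e^{cX^d};X<\infty)$. For $d=1$ the threshold is $2q(\alpha)$, which
is twice the rate obtained in \cite[Prop.~12]{HHP2}.
\end{corollary}

\begin{remark}
As $\alpha\to\infty$ we have $q(\alpha)\to1$, and \eqref{eq:rate} gives the
rate for the distance to the nearest center. As $\alpha\to1$ we have
$q(\alpha)\sim(\alpha-1)^2/2$. So in every dimension, and on both sides of the
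critical point, the decay length $(\omega_dq(\alpha))^{-1/d}$ diverges like
$|\alpha-1|^{-2/d}$.
\end{remark}

\section{Rotational Symmetry: Part II}\label{sec:sym2}

On the line the symmetry gives identities as well as bounds. We start with
matchings, and then return to allocations.

A \emph{matching} of a locally finite set of red and blue points is a set of
disjoint red--blue pairs, called edges. Call it \emph{$m$-stable} if its edges
are shorter than $m$ and every red--blue pair at distance less than $m$ is an
edge or shares a point with a shorter edge. A colored set in $\R$ is
\emph{generic} if its red--blue distances are distinct and every half-line
contains arbitrarily long empty intervals. In a generic set the pairs at
distance less than $m<\infty$ form finite clusters. Examining them in order of
length produces the unique $m$-stable matching. The union over $m$ is the
unique $\infty$-stable matching, which is the stable matching of \cite{HPPS}.

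\begin{lemma}\label{lem:cut}
Let $M$ be a matching on the line with edges shorter than $m$. Let $Z$ be a
set of points not covered by $M$, at mutual distances at least $m$. Then $M$
is $m$-stable if and only if no edge passes over a point of $Z$ and $M$ is
$m$-stable on each of the closed intervals into which $Z$ cuts the line.
\end{lemma}

\begin{proof}
Let $x<z<y$, where $z\in Z$ and $\{x,y\}$ is a red--blue pair with $y-x<m$.
One of these two points, say $y$, differs in color from $z$, and $y$ and $z$
lie in a common interval. If the stability condition holds for $\{z,y\}$, then
$y$ belongs to an edge shorter than $y-z$. So $\{x,y\}$ is not an edge, and it
satisfies the stability condition. Both implications follow.
\end{proof}

Take $Z=\{z\}$ in a generic set. We obtain the following rule.
\begin{quote}
$(*)$ The partner of $z$ is the nearer of its partners in the restrictions to
$(-\infty,z]$ and to $[z,\infty)$, a missing partner being at infinite
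distance.
\end{quote}
The lemma also shows that a point under an edge belongs to a shorter edge.
Hence edges do not cross, and the points under an edge are matched among
themselves.

The next count is Pollak's argument on a circle with a twist: a point changes
color each time it goes around.

\begin{lemma}\label{lem:twist}
Place a red point at $0$, a blue point at $t$, and $2k$ independent uniform
points in $(0,t)$ colored by fair coins. Then $0$ is matched to $t$ with
probability $1/(2k+1)$.
\end{lemma}

\begin{proof}
Let $z_0,\dots,z_{2k}$ be independent and uniform in $\R/2t\Z$. Let the $i$th
\emph{orbit} consist of red points at $z_i+2t\Z$ and blue points at
$z_i+t+2t\Z$. For $i\neq j$, each point of orbit $i$ has exactly one point of
the opposite color in orbit $j$ at distance less than $t$. This distance
$d_{ij}=d_{ji}$ depends only on the two orbits, and these numbers are almost
surely distinct.

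Consequently, the $t$-stable matchings invariant under translation by $t$
correspond to the matchings of the complete graph on $\{0,\dots,2k\}$ in which
every pair is an edge or meets an edge of smaller weight $d_{ij}$. There is
exactly one such matching, the greedy one, and it leaves exactly one vertex
uncovered. By symmetry this vertex is $0$ with probability $1/(2k+1)$.

Now rotate so that $z_0=0$. Each other orbit has one point in $(0,t)$, and
these points have the law in the statement. By Lemma \ref{lem:cut} with
$Z=t\Z$, orbit $0$ is uncovered if and only if the $t$-stable matching on
$[0,t]$ covers neither endpoint. This says that $0$ is matched to $t$.
\end{proof}

\begin{theorem}\label{thm:two}
Let $d=1$, and let both colors have intensity $1$. Then
$$\PR(Y>r)=\exp\Bigl(-\int_0^r\frac{1-e^{-4t}}{2t}\,dt\Bigr)
\sim(4e^\gamma r)^{-1/2}.$$
\end{theorem}

\begin{proof}
Add a red point at $0$. Let $y(r)$ be the probability that it has no partner
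within distance $r$ in the restriction to $[0,\infty)$. By $(*)$ and
independence, $\PR(Y>r)=y(r)^2$. Let $\kappa(t)$ be the probability that $0$
is matched to an added blue point at $t$ in the restriction to $[0,t]$. This
requires an even number of points in between, so Lemma \ref{lem:twist} gives
$$\kappa(t)=\sum_{k\geq0}\frac{e^{-2t}(2t)^{2k}}{(2k)!}\cdot\frac1{2k+1}
=\frac{1-e^{-4t}}{4t}.$$
By $(*)$ at the point $t$, these two points are matched in $[0,\infty)$ with
probability $\kappa(t)y(t)$. The Mecke formula gives
$1-y(r)=\int_0^r\kappa(t)y(t)\,dt$, and so $y(r)=\exp(-\int_0^r\kappa)$.
Finally, $\int_0^x(1-e^{-u})\,du/u=\log x+\gamma+o(1)$.
\end{proof}

\begin{remark}
Greedy matching of points of one color on the line was studied by Frieze,
McDiarmid and Reed \cite{FMR}. It is equivalent to a coarsening model that can
be solved by Laplace transforms; see Bray, Derrida and Godr\`eche \cite{BDG}.
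\end{remark}

We pass to the allocation with $\alpha=1$ by splitting it into levels, as in
\cite{HHP2,HJW}. Define $F(0)=0$ and $F(b)-F(a)=\#(\Pi\cap(a,b])-(b-a)$ for
$a<b$. The \emph{level} $\ell$ consists of the centers at which $F$ jumps
across $\ell$, colored red, and the sites at which $F=\ell$, colored blue. For
fixed $\ell$ the colors alternate almost surely. The level is also almost
surely generic, since its blue points lie in $\Z-\ell$ and an interval without
centers contains at most one of them.

By \cite[Prop.~7]{HHP2}, when all centers are sated, $F$ maps the territory of
each center $\xi$ to $[F(\xi-),F(\xi)]$ in a measure-preserving way. Since $F$
has slope $-1$ between centers, the critical allocation restricts to a perfect
matching of almost every level. This matching is stable, because an unstable
pair for it would be unstable for the allocation. By stationarity, $X$ is
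almost surely the distance from $0$ to its partner in level $0$.

\begin{theorem}\label{thm:line}
Let $d=\alpha=1$. There are functions $w$ and $y_\lambda$, for
$0<\lambda\leq1$, such that $\PR(X>r)=y_1(r)^2$ and, with
$\kappa_\lambda(t)=\lambda^{\lfloor t\rfloor}e^{-\lambda t}w(t)$,
\begin{equation}\label{eq:y}
y_\lambda(r)=1-\lambda\int_0^r\kappa_\lambda(t)
\Bigl(1-\sum_{\substack{0<s<t\\ s+t\in\Z}}\kappa_\lambda(s)y_\lambda(s)\Bigr)dt,
\end{equation}
\begin{equation}\label{eq:w}
\sum_{k\geq0}\kappa_\lambda(u+k)\,y_\lambda(u+k)=1\qquad(0<u<1,\ \lambda<1).
\end{equation}
On any bounded interval, these equations determine $w$ and $y_1$ by finitely
many integrations. Between consecutive multiples of $1/2$, the function $w$ is
a polynomial and $y_1(r)$ is a polynomial in $r$, $e^r$ and $e^{-r}$.
\end{theorem}

\begin{proof}
Form level $0$ from a Poisson process of intensity $\lambda$. Let
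$y_\lambda(r)$ be the probability that the site $0$ has no partner within
distance $r$ in the restriction to $[0,\infty)$. Reflection and $(*)$ give
$\PR(X>r)=y_1(r)^2$.

A center added at $t\notin\Z$ belongs to level $0$ exactly when $(0,t)$
contains $k=\lfloor t\rfloor$ centers. Let $\kappa_\lambda(t)$ be the
probability that this happens and that $0$ is matched to $t$ in $[0,t]$. It
has the stated form, where $w(t)\leq t^k/k!$ is the volume of the set of
favorable increasing $k$-tuples.

On this event $F(t)=u:=\lceil t\rceil-t$, so the sites of the level to the
right of $t$ have the form $t+s$ with $s\in\{u,u+1,\dots\}$. Reflect the
interval $[t,t+s]$ and use $(*)$ at $t+s$. This shows that $t$ is matched to
$t+s$ in $[t,\infty)$ with probability $\kappa_\lambda(s)y_\lambda(s)$. Now
$(*)$ at $t$ and the Mecke formula give \eqref{eq:y}. If $\lambda<1$, then
$F$ tends to $-\infty$ on the right. The part of the level in $[t,\infty)$ is
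then finite, with equally many points of each color. So $t$ has a partner
there, which is \eqref{eq:w}.

By iterating \eqref{eq:y} we can expand $y_\lambda$ in powers of $\lambda$ to
any order, uniformly on bounded intervals. The constant term is $1$, and the
coefficient of $\lambda^k$ is an integral involving only the earlier
coefficients and the values of $w$ on $(0,k)$. In \eqref{eq:w}, the terms of
index greater than $k$ sum to $O(\lambda^{k+1})$, by our bound on $w$. Hence
the coefficient of $\lambda^k$ in \eqref{eq:w} expresses $w(u+k)$ through the
values of $w$ on $(0,k)$. By induction $w$ is determined and is piecewise
polynomial as claimed.

Finally, if $j/2<t<(j+1)/2$, then every $s$ in the sum in \eqref{eq:y} is less
than $j/2$. So one integration extends $y_1$ from $[0,j/2]$ to $[0,(j+1)/2]$,
and it preserves the stated form.
\end{proof}

\begin{corollary}
The first steps of the recursion give $w(u)=1$ and $w(1+u)=u+\min(u,1/2)$ for
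$0<u<1$, and
$$\PR(X>r)=\begin{cases}e^{-2r},&0\leq r\leq1/2,\\
(e^{-r}+e^{r-2}-e^{-3/2})^2,&1/2\leq r\leq1.\end{cases}$$
\end{corollary}

For large $r$ we compare the allocation with the matching of Theorem
\ref{thm:two}. The comparison rests on a continuity property.

Let $K>1$, and let $f$ be a bounded function on $[-K,K]$. Suppose that for
almost every $\ell$ the set $\{f>\ell\}$ is a finite union of intervals whose
endpoints in $(-K,K)$ form a generic set, with left endpoints red and right
endpoints blue. Call an endpoint a \emph{survivor} if the $1$-stable matching
does not cover it. Let $\Lambda_K(f)$ be the integral over $\ell$ of the
number of survivors in $(0,1)$.

\begin{lemma}\label{lem:lip}
For two such functions, $|\Lambda_K(f)-\Lambda_K(g)|\leq2\sup|f-g|$.
\end{lemma}

\begin{proof}
We disregard endpoints when comparing sets. The colors alternate, so the
closest unmatched red--blue pair is always adjacent among the unmatched
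points. The matching procedure therefore acts on $S=\{f>\ell\}$ as follows. At
time $\tau<1$ it deletes a component of length $\tau$, or fills a gap of length
$\tau$, if there is one not touching $\pm K$. Just before that time, all
components and gaps not touching $\pm K$ have length at least $\tau$.

This procedure preserves an inclusion $S\subset S'$. Suppose that $S'$ loses a
component $J$ at time $\tau$. If $S$ meets $J$, then a component of $S$ lies
in $J$. It has length at least $\tau$, so it equals $J$ and is deleted too.
Otherwise $J$ lies in a longer gap of $S$, which is not filled at time $\tau$.
The case in which a gap of $S$ is filled follows by taking complements.

It follows that for $x=0,1$ there is a number $\varphi_f(x)$ such that, for
almost every $\ell$, the final set contains $x$ exactly when
$\ell<\varphi_f(x)$. It also follows that
$|\varphi_f(x)-\varphi_g(x)|\leq\sup|f-g|$. Consecutive survivors are at
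distance at least $1$, so $(0,1)$ contains at most one. It contains one
precisely when the final set contains just one of $0$ and $1$. Hence
$\Lambda_K(f)=|\varphi_f(1)-\varphi_f(0)|$.
\end{proof}

\begin{theorem}\label{thm:constant}
For $d=\alpha=1$ we have $\PR(X>r)\sim(8e^\gamma r)^{-1/2}$ as $r\to\infty$.
\end{theorem}

\begin{proof}
For the processes of Theorem \ref{thm:two}, let $G$ be the walk with $G(0)=0$
that steps up at red points and down at blue points. The points under an edge
are matched among themselves, so the two ends of an edge cross the same levels
of $G$. Thus the stable matching restricts to the stable matching of each
level. Put $f_r(x)=F(rx)/\sqrt r$ and $g_r(x)=G(rx)/\sqrt{2r}$. Define
$\Lambda_\infty$ in the same way as $\Lambda_K$, but using entire levels.
Counting red and blue survivors separately, with Lemma \ref{lem:mecke} for the
centers, we get
\begin{equation}\label{eq:means}
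\ER\Lambda_\infty(f_r)=2\sqrt r\,\PR(X>r),\qquad
\ER\Lambda_\infty(g_r)=\sqrt{2r}\,\PR(Y>r).
\end{equation}

Let $f$ be $f_r$ or $g_r$, and let $M=\sup_{[0,1]}|f|$. Each level has at most
one survivor in $(0,1)$, and has none if $|\ell|>M$. So $\Lambda_K(f)$ and
$\Lambda_\infty(f)$ lie in $[0,2M]$. Doob's inequality gives $\ER M^2\leq4$.
Let $A_K$ be the event that each of $[-K,0]$ and $[1,K]$ contains a unit
interval on which $\inf f>M$. No edge of length less than $1$ in a level
$|\ell|\leq M$ can span such an interval. Hence
$\Lambda_K(f)=\Lambda_\infty(f)$ on $A_K$.

By Donsker's theorem, $f_r$ and $g_r$ both converge in law to two-sided
standard Brownian motion. The event $A_K$ is open in the uniform norm, and its
Brownian probability $1-\varepsilon_K$ tends to $1$ as $K\to\infty$. The
Cauchy--Schwarz inequality now gives
$$\limsup_{r\to\infty}\ER|\Lambda_K(f)-\Lambda_\infty(f)|\leq4\sqrt{\varepsilon_K}.$$
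For fixed $K$ we can couple $f_r$ and $g_r$ so that their uniform distance on
$[-K,K]$ tends to $0$ in probability. By Lemma \ref{lem:lip} and the bound on
$\ER M^2$, we have $\ER\Lambda_K(f_r)-\ER\Lambda_K(g_r)\to0$. Letting
$K\to\infty$ shows that the two quantities in \eqref{eq:means} differ by
$o(1)$. The second tends to $(2e^\gamma)^{-1/2}$ by Theorem \ref{thm:two}.
\end{proof}

\begin{remark}
At $r=1$ the exact value is $(2e^{-1}-e^{-3/2})^2\approx0.263$, while the
asymptotic formula gives about $0.265$.
\end{remark}

\section{Further results}

Both uses of symmetry extend to matchings with a surplus of one color. In this
section the red and blue points have intensities $\lambda<\mu$, the variable
$Y$ refers to a red point added at the origin, and
$$c_\pm=(\sqrt\mu\pm\sqrt\lambda)^2.$$

\subsection{Unequal intensities in every dimension}
We need two facts. First, the matching is local. Almost surely there is no
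infinite sequence of points with strictly decreasing consecutive distances
\cite{HM}. A pair is an edge exactly when no shorter edge meets it, and by
K\H{o}nig's lemma this recursion ends after finitely many pairs. So whether a
given point is matched within a given distance is determined by the
configuration in a bounded random neighborhood of it.

Second, the matching of a finite set is monotone. Suppose that one
configuration has more red points and fewer blue points than another, in the
sense of inclusion. Examine all pairs in order of length. If a pair becomes an
edge in only one configuration, then one of its points is already unavailable
in the other. So both inclusions persist for the sets of unmatched points.

\begin{theorem}\label{thm:unequal}
For every $d\geq1$ and $r>0$ we have $\PR(Y>r)\leq e^{-c_-\omega_dr^d}$.
Moreover, $r^{-d}\log\PR(Y>r)\to-c_-\omega_d$ as $r\to\infty$.
\end{theorem}

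\begin{proof}
For the upper bound, match the points on $\T$ using the torus metric. Let
$W(A)$ be the number of unmatched blue points in $A$, and let $\Delta$ be the
number of blue points minus the number of red points. Then $W(\T)=\Delta_+$.
Take $A=B(0,r)$, of volume $a$. If the added point has no partner within
distance $r$, then every blue point in $A$ lies in an edge shorter than $r$.
These edges are also present without the added point, so $G=\{W(A)=0\}$
occurs.

Let $p(u)$ be the probability of $G$ at intensities $\lambda e^u$ and
$\mu e^{-u}$, and put $b(u)=\mu e^{-u}-\lambda e^u$. Conditioning on the
numbers of points, and then arguing as in Proposition \ref{prop:torus}, we get
$$p'(u)=vb(u)p(u)-\ER(\Delta;G)\geq\bigl(ab(u)-\ER(-\Delta)_+\bigr)p(u).$$
Let $u_0=\frac12\log(\mu/\lambda)$. As $L\to\infty$, the term
$\ER(-\Delta)_+$ tends to $0$ uniformly on compact subsets of $[0,u_0)$. Since
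$\int_0^{u_0}b=c_-$, we obtain $\limsup p(0)\leq e^{-c_-a}$. Locality
transfers the bound on $Y$ to $\R^d$.

For the lower bound, fix intensities $\lambda'>\mu'$ close to
$\sqrt{\lambda\mu}$. Matched red and matched blue points have equal intensity
\cite[Prop.~7]{HPPS}. So by ergodicity some red point is unmatched, and hence
every blue point is matched. Take $D$ and $s=\log r$ as before. Let $E_Q$ be
the event that each blue point of $Q$ lies outside $B(0,s)$ and belongs to an
edge shorter than $s$ in the restriction to $D$. This event increases in red,
decreases in blue, and has probability at least $e^{-\mu'}$. By locality and
stationarity, the expected number of cubes where it fails is $o(n)$.

The proof of Lemma \ref{lem:tilt}, with a density that is a product over the
two colors, shows that at the original intensities all the events $E_Q$ occur
with probability at least
$$\exp\bigl(-(\lambda I(\lambda'/\lambda)+\mu I(\mu'/\mu))n-o(n)\bigr).$$
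At a further cost of $e^{-o(n)}$, no point outside $D$ is within distance $s$
of $D$. Then neither the outside points nor the added point affect the edges
shorter than $s$ in $D$, and so $Y>r$. As $\lambda'$ and $\mu'$ tend to
$\sqrt{\lambda\mu}$, the sum
$\lambda I(\lambda'/\lambda)+\mu I(\mu'/\mu)$ tends to $c_-$.
\end{proof}

\subsection{Unequal intensities on the line}
Here Lemma \ref{lem:twist} again gives the whole distribution.

\begin{theorem}
For $d=1$,
$$\PR(Y>r)=\Bigl(\frac\mu\lambda-1\Bigr)
\sinh^2\Bigl(\int_r^\infty\frac{e^{-c_-t}-e^{-c_+t}}{4t}\,dt\Bigr).$$
\end{theorem}

\begin{proof}
We follow the proof of Theorem \ref{thm:two}. The event in Lemma
\ref{lem:twist} forces $k$ interior points of each color. So with
$g=\sqrt{\lambda\mu}$,
$$\kappa(t)=e^{-(\lambda+\mu)t}\sum_{k\geq0}\frac{(2gt)^{2k}}{(2k+1)!}
=\frac{e^{-c_-t}-e^{-c_+t}}{4gt}.$$
The one-sided probabilities $y$ for a red point and $z$ for a blue point
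satisfy $y'=-\mu\kappa z$ and $z'=-\lambda\kappa y$, with $y(0)=z(0)=1$.
Writing $\phi(r)=g\int_0^r\kappa$, we find
$y=\cosh\phi-\sqrt{\mu/\lambda}\,\sinh\phi$. Frullani's integral gives
$\phi(\infty)=\frac14\log(c_+/c_-)$, so that
$\coth\phi(\infty)=\sqrt{\mu/\lambda}$. Hence
$y(r)=\sqrt{\mu/\lambda-1}\,\sinh(\phi(\infty)-\phi(r))$, and
$\PR(Y>r)=y(r)^2$.
\end{proof}

\begin{corollary}
For $d=1$, as $r\to\infty$,
$$\PR(Y>r)\sim\frac{\mu-\lambda}{16\lambda c_-^2}\cdot\frac{e^{-2c_-r}}{r^2}.$$
Since $\omega_1=2$, this confirms the rate in Theorem \ref{thm:unequal} by a
separate argument.
\end{corollary}

\end{document}
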